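\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\qdet}{{\det}_q}
\newcommand{\sa}{\mathsf a}
\newcommand{\ssb}{\mathsf b}
\newcommand{\ssc}{\mathsf c}
\newcommand{\sd}{\mathsf d}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Generating Functionals for Quantum Spin Networks}
\author{Claude}
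\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coherent $\SU(2)$ spin network amplitudes of a graph are generated by the inverse square of a polynomial that counts disjoint cycles. We extend this theorem of Freidel and Hnybida to the quantum group $\SU_q(2)$, for graphs of any valence, knotted in any way.

The square splits into two factors $P(q^{-1})P(q)$, where $P$ is a sum over loops in a diagram of the graph. Each vertex contributes a bracket of quantum spinors. Each crossing contributes a minor of an auxiliary $2\times2$ quantum matrix, which is removed at the end by normal ordering. At $q=1$ the classical theorem is recovered, signs included. The proof rests on a Pfaffian analogue of the quantum MacMahon master theorem.

We then ask whether planar graphs need auxiliary variables. The tetrahedron does not, but we prove that in general they do. For a planar trivalent graph of large treewidth, no choice of $q$-commutation relations among the colour variables makes the inverse of the generating functional a polynomial.
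\end{abstract}

\section{Introduction}

Spin network amplitudes are the elementary ingredients of BF theory and of spin foam models of Quantum Gravity. When a cosmological constant is present, as in the Turaev--Viro model, the group $\SU(2)$ is replaced by $\SU_q(2)$. The amplitudes then become Kauffman brackets of coloured graphs \cite{KL}. They depend on how the graph is knotted, and they include the coloured Jones polynomials of all links. The subject of this paper is their exact generating functional.

\subsubsection*{Classical Generating Functionals}

For $q=1$, generating functions of recoupling coefficients go back to Schwinger \cite{Sch} and Bargmann \cite{Barg}. Westbury \cite{W} found a closed formula for planar trivalent graphs. Garoufalidis and van der Veen \cite{GV1} extended it to all trivalent graphs, and Costantino and March\'e \cite{CM} added holonomies. Freidel and Hnybida \cite{FH} treated graphs of arbitrary valence. Their result, which is the main theorem of Hnybida's thesis \cite[Theorem 6.1.9]{H}, reads
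\begin{equation}\label{classical}
\sum_{j_e}\prod_v (J_v+1)!\;A_\Gamma(j_e,z_e)=\frac{1}{\big(1+\sum_C A_C(z_e)\big)^2}.
\end{equation}
Here $A_\Gamma$ is the contraction of coherent intertwiners, $J_v$ is the total spin at the vertex $v$, and $A_C$ is a signed product of spinor brackets along a disjoint union of cycles $C$. Formulae of this kind underlie the duality between spin networks and the Ising model \cite{DH,BCL}.

\subsubsection*{The Quantum Case}

For $q\neq1$ the closest results we know are the following. Garoufalidis and van der Veen \cite{GV2} expressed the generating series of Murakami--Ohtsuki--Yamada graphs through a cycle polynomial in $q$-commuting variables. These graphs are planar, trivalent and oriented, and their colours must form a flow. Huynh and L\^e \cite{HL}, and independently Garoufalidis and Loebl \cite{GL}, wrote the coloured Jones polynomial of a knot in terms of an inverse quantum determinant, using the quantum MacMahon master theorem \cite{GLZ}. Costantino \cite{Cos} proved that suitably normalized brackets of knotted trivalent graphs are Laurent polynomials. None of these gives an analogue of (\ref{classical}) for general quantum spin networks, even planar trivalent ones.

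Our main result, Theorem \ref{thm_main}, is such an analogue for every knotted graph of every valence:
\begin{equation}\label{intro_main}
\cA_\Gamma(z)=\cE\left(\frac{1}{P(q^{-1})\,P(q)}\right).
\end{equation}
The left side is that of (\ref{classical}), with quantum spinors, quantum factorials and the quantum group average. The polynomial $P(t)$ is a finite sum over loops in a diagram of $\Gamma$. It involves one $2\times2$ quantum matrix for each crossing, and $\cE$ is an explicit normal ordering functional on these matrices. At $q=1$ the functional is multiplicative and (\ref{intro_main}) becomes (\ref{classical}).

For planar graphs one would hope for more, namely a formula in $q$-commuting colour variables alone, as in \cite{GV2}. The quantum Racah formula provides one for the tetrahedron. Our second result, Theorem \ref{thm_nogo}, shows that for general planar graphs there is none.

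Several ideas are borrowed. Placing a quantum matrix at each crossing and applying a linear functional is the method of \cite{HL}, and our functional is a rescaled quantum Weyl group element \cite{VS}. Our proof cancels bosons against fermions, as the supersymmetry of \cite{BCL} does at $q=1$. The actions of $U_q(\mathfrak{so}_{2n})$ that we use are of the kind appearing in the Howe dualities of Sartori and Tubbenhauer \cite{ST}. Finally, the sums of minors in Theorem \ref{thm_master} are closely related to the zonal spherical functions of quantum $\mathrm{GL}(2n)/\mathrm{Sp}(2n)$ \cite{N,JR}, although we do not use that theory.

Section \ref{sec_int} sets up coherent intertwiners. Section \ref{sec_master} proves the master identity and Section \ref{sec_exact} deduces (\ref{intro_main}). Section \ref{sec_planar} treats planar graphs.

\section{Quantum Coherent Intertwiners}\label{sec_int}

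In this section we define the quantum coherent amplitudes. We then show that the quantum group average, with the right weights, is a $q$-exponential.

\subsection{Quantum Spin Networks}

Until Section \ref{sec_planar} we work over $\mathbb Q(q^{1/2})$. We write
\[
[n]=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad \{n\}=q^{1-n}[n]=1+q^{-2}+\dots+q^{-2(n-1)},
\]
with factorials $[n]!$ and $\{n\}!=q^{-\binom n2}[n]!$. An edge of spin $j$ has \emph{colour} $c=2j$.

Let $V$ have the basis $|0\ket,|1\ket$. Diagrams are read upwards and evaluated by
\[
\cup=|01\ket-q|10\ket,\qquad \cap=\bra10|-q^{-1}\bra01|,\qquad \sigma=q^{1/2}+q^{-1/2}\cup\cap ,
\]
where $\sigma$ is a crossing. This is the Kauffman bracket \cite{KL}. The transpose of $\cup$ is $-q\,\cap$, so $\sigma$ is a symmetric matrix.

Let $S=\bigoplus_cS_c$ be the quantum plane $xy=qyx$. The map $\pi_c:V^{\otimes c}\to S_c$ sends $|0\ket,|1\ket$ to $x,y$ and multiplies. It has a unique section $\iota_c$ whose image is killed by all caps on adjacent strands, and $\iota_c\pi_c$ is the Jones--Wenzl projector. We identify $S_c$ with the image of $\iota_c$. Thus $c$ nested cups or caps give $\cup_c\in S_c\otimes S_c$ and $\cap_c:S_c\otimes S_c\to\mathbb Q(q^{1/2})$, with
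\begin{equation}\label{loop}
\cap_c\cup_c=(-1)^c[c+1].
\end{equation}

The $U_q(\mathfrak{sl}_2)$-invariants of $V^{\otimes 2J}$ are spanned by crossingless cup diagrams. By Schur--Weyl duality \cite{J} they form an absolutely irreducible module for the Temperley--Lieb algebra, which occurs exactly once in $V^{\otimes2J}$. Let $\Pi$ be the projection onto them along the other isotypic components. It is a symmetric matrix, and it is the average over $\SU_q(2)$.

By a \emph{graph} $\Gamma$ we mean an oriented ribbon graph embedded in $S^3$, with the cyclic order at each vertex refined to a linear order. Given colours $c_e$ and an invariant $\phi_v\in S_{c_1}\otimes\dots\otimes S_{c_d}$ at each vertex, $\bra\Gamma;\otimes_v\phi_v\ket$ denotes the Kauffman bracket.

\subsection{Quantum Spinors}

A \emph{quantum matrix} is a matrix in which $uu'=qu'u$ whenever $u$ precedes $u'$ in a row or a column, and in which every $2\times2$ submatrix $\left(\begin{smallmatrix}\sa&\ssb\\ \ssc&\sd\end{smallmatrix}\right)$ satisfies
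\[
\ssb\ssc=\ssc\ssb,\qquad \sa\sd-\sd\sa=(q-q^{-1})\ssb\ssc .
\]
Minors are defined by $\qdet X=\sum_w(-q)^{\ell(w)}X_{1w(1)}\cdots X_{kw(k)}$. We use two standard facts \cite[Chapter 9]{KS}.
\begin{itemize}
\item The algebra $\cO_{m,n}$ generated by a generic $m\times n$ quantum matrix is defined over $\mathbb Z[q^{\pm1}]$. The lexicographically ordered monomials form a basis, and so do the reversed ones.
\item Transposes, block sums and products of quantum matrices are quantum matrices, provided that entries of different blocks or factors commute. Minors of a product obey the Cauchy--Binet formula.
\end{itemize}

Let $\cB_n=\cO_{n,2}$. The rows $w_i=(w_i^0,w_i^1)$ of its generating matrix are \emph{quantum spinors}, with brackets
\[
[w_i|w_j\ket=w_i^0w_j^1-q\,w_i^1w_j^0\qquad(i<j).
\]
For a word $\mathbf i=i_1\cdots i_m$ define $\mu_{\mathbf i}:V^{\otimes m}\to\cB_n$ by $|A_1\cdots A_m\ket\mapsto w_{i_1}^{A_1}\cdots w_{i_m}^{A_m}$. With $R=q^{1/2}\sigma=q+\cup\cap$, the relations of $\cB_n$ say exactly that
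\begin{equation}\label{braided}
\mu_{ii}\,\cup=0,\qquad \mu_{ij}=\mu_{ji}R\quad(i<j).
\end{equation}
Let $\mu_c$ be the map of the increasing word $1^{c_1}\cdots n^{c_n}$. It identifies $S_{c_1}\otimes\dots\otimes S_{c_n}$ with the component of $\cB_n$ of multidegree $c$. We call the tensor factors \emph{slots}.

The bracket $[w_i|w_j\ket$ is a $2\times2$ quantum determinant, so it commutes with $w_i$ and $w_j$. Sliding a strand across a cup in (\ref{braided}) gives
\begin{equation}\label{qcomm}
w_h[w_i|w_j\ket=q[w_i|w_j\ket w_h,\qquad [w_i|w_j\ket w_l=q\,w_l[w_i|w_j\ket\qquad(h<i<j<l).
\end{equation}
We write $\delta=[w_1|w_2\ket$. Since $\delta$ is central in $\cB_2$, we have $\delta^c=\cup_c$.

An $m\times n$ quantum matrix $X$, whose entries commute with the $w$'s, defines an algebra homomorphism
\[
\widehat X:w_i\longmapsto\textstyle\sum_jX_{ij}w_j
\]
from $\cB_m$ to $\cB_n$ with coefficients extended. For a product, $\widehat{XY}=\widehat Y\widehat X$.

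\subsection{The Coherent Amplitude}

To a vertex of valence $d$ we attach a generic $2\times d$ quantum matrix $Z$. Its columns $z_1,\dots,z_d$ obey the same relations as the $w_i$. Matrices at different vertices commute. Put $|z_i\ket=z_i^0|0\ket+z_i^1|1\ket$. A cap kills $|z_i\ket\otimes|z_i\ket$, so $|z_i\ket^{\otimes c}$ lies in $S_c$.

\begin{definition}
The coherent intertwiner is $\|c,z\ket=\Pi\big(|z_1\ket^{\otimes c_1}\otimes\dots\otimes|z_d\ket^{\otimes c_d}\big)$. The coherent amplitude and its generating functional are
\begin{equation}\label{defA}
A_\Gamma(c,z)=\frac{\big\bra\Gamma;\otimes_v\|c,z\ket\big\ket}{\prod_e\{c_e\}!},\qquad
\cA_\Gamma(z)=\sum_c\prod_vq^{2J_v}\{J_v+1\}!\;A_\Gamma(c,z),
\end{equation}
where $2J_v$ is the sum of the colours at $v$ and only integer $J_v$ occur.
\end{definition}

This is the definition of \cite[Section 6.1]{H} with $n!$ replaced by $\{n\}!$. The factors $q^{2J_v}$ only rescale the spinors. The next lemma replaces the passage from Haar to Gaussian integrals.

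\begin{lemma}\label{lem_vertex}
Let $\Psi_c(z)$ be the component of multidegree $c$ of
\[
\widehat Z\Big(\frac{\delta^J}{\{J\}!}\Big)=\frac1{\{J\}!}\Big(\sum_{i<j}[z_i|z_j\ket[w_i|w_j\ket\Big)^J,\qquad 2J=\sum_ic_i .
\]
Then
\[
\Psi_c(z)=\frac{q^{2J}\{J+1\}!}{\prod_i\{c_i\}!}\,\|c,z\ket .
\]
\end{lemma}

\begin{proof}
For $h\in\mathrm{End}(V^{\otimes2J})$ put $\Phi_{\mathbf i}(h)=\sum_{\mathbf A}\mu^z_{\mathbf i}(|\mathbf A\ket)\,\mu^w_{\mathbf i}(h|\mathbf A\ket)$, where the superscript shows which spinors are used. Then $\|c,z\ket=\Phi_c(\Pi)$. Let $h_0$ send $|0^J1^J\ket$ to the diagram of $J$ nested cups and kill the other basis vectors. Then $\widehat Z(\delta^J)=\sum_{\mathbf i}\Phi_{\mathbf i}(h_0)$.

For a permutation $w$ of the $2J$ strands, let $T_w$ be the product of the matrices $R^{-1}$ along a reduced word. Write $w=yw'$, with $y$ in the Young subgroup of $c$ and $w'$ minimal in its coset. By (\ref{braided}), $\mu_cT_w=q^{-\ell(y)}\mu_{\mathbf i}$, where $\mathbf i$ is the word of content $c$ corresponding to $w'$. Also $T_w^t=T_{w^{-1}}$ and $\sum_yq^{-2\ell(y)}=\prod_i\{c_i\}!$. Hence
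\[
\sum_{\mathbf i\text{ of content }c}\Phi_{\mathbf i}(h_0)=\frac{\Phi_c(H)}{\prod_i\{c_i\}!},\qquad H=\sum_wT_wh_0T_{w^{-1}} .
\]
For a simple transposition $s$, pairing $w$ with $sw$ writes $H$ as a sum of terms $Y+T_sYT_s$. Each commutes with $T_s$, because $T_s^2=1-(q-q^{-1})T_s$. So $H$ commutes with the Temperley--Lieb algebra. Its image consists of invariants, and Schur's lemma gives $H=\kappa_J\Pi$, with $\kappa_J$ independent of $c$ and $d$.

To find $\kappa_J$ take $d=2$ and $c=(J,J)$. On $S_J\otimes S_J$ the operator $\Pi$ is the orthogonal projection onto $\cup_J$. By (\ref{loop}) the squared norm of this vector is $q^J[J+1]=q^{2J}\{J+1\}$. Therefore
\[
\Phi_c(\Pi)=\frac{[z_1|z_2\ket^J\delta^J}{q^{2J}\{J+1\}},\qquad\text{while}\qquad\widehat Z(\delta^J)=[z_1|z_2\ket^J\delta^J .
\]
This gives $\kappa_J=q^{2J}\{J+1\}\{J\}!^2$, and the lemma follows.
\end{proof}

Every edge has two ends, so (\ref{defA}) becomes
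\begin{equation}\label{APsi}
\cA_\Gamma(z)=\sum_c\prod_e\{c_e\}!\;\big\bra\Gamma;\otimes_v\Psi_c(z)\big\ket .
\end{equation}
At a bivalent vertex $\Psi_{(c,c)}=[z_1|z_2\ket^c\cup_c/\{c\}!$. Hence subdividing an edge $e$ only multiplies each term of (\ref{APsi}) by a central monomial $[z_1|z_2\ket^{c_e}$.

At a trivalent vertex the three summands $[z_i|z_j\ket[w_i|w_j\ket$ pairwise $q^2$-commute, by (\ref{qcomm}). So their $q$-exponential factorizes in the order $12,13,23$. By (\ref{qcomm}) again, $[w_1|w_2\ket^{k_{12}}[w_1|w_3\ket^{k_{13}}[w_2|w_3\ket^{k_{23}}$ is the usual planar vertex with $k_{ij}$ strands joining legs $i$ and $j$. For a trivalent graph we therefore get
\begin{equation}\label{trivalent}
\cA_\Gamma(z)=\sum_c\frac{\prod_e\{c_e\}!}{\prod_\alpha\{k_\alpha\}!}\,\bra\Gamma,c\ket\prod_v[z_1|z_2\ket^{k_{12}}[z_1|z_3\ket^{k_{13}}[z_2|z_3\ket^{k_{23}},
\end{equation}
where $\alpha$ runs over the corners and $\bra\Gamma,c\ket$ is the standard evaluation of \cite{KL}. At $q=1$ this is Westbury's series.

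\section{The Master Identity}\label{sec_master}

The quantum MacMahon theorem computes a trace of $\widehat X$. A spin network calls instead for the matrix element of $\widehat X$ between cups and caps. In this section we compute it.

Let $X$ be a $2r\times2s$ quantum matrix. For $\mathbf a\in\mathbb N^r$ put
\[
\delta_{\mathbf a}=\frac{[w_1|w_2\ket^{a_1}}{\{a_1\}!}\cdots\frac{[w_{2r-1}|w_{2r}\ket^{a_r}}{\{a_r\}!}.
\]
For $\mathbf a\in\mathbb N^s$ let $\varepsilon_{\mathbf a}$ be the linear form on $\cB_{2s}$ that equals $\bigotimes_j\{a_j\}!\,\cap_{a_j}$ in multidegree $(a_1,a_1,\dots,a_s,a_s)$ and vanishes in all others. For a set $I$ write $\hat I=\bigcup_{j\in I}\{2j-1,2j\}$. Define
\begin{equation}\label{GP}
\cG_X(t)=\sum_{\mathbf a,\mathbf a'}t^{|\mathbf a|}\,\varepsilon_{\mathbf a'}\big(\widehat X\delta_{\mathbf a}\big),\qquad
P_X(t)=\sum_{|I|=|I'|}t^{|I|}\,\qdet X_{\hat I,\hat I'} .
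\end{equation}
At $q=1$ the polynomial $P_X$ is a Pfaffian. Padding $X$ with zeros changes neither series. So we may assume that $X$ is the generic $n\times n$ quantum matrix, with $n=2r$.

\subsection{Bosons and Fermions}

Let $\Lambda_n$ be the quantum exterior algebra, with $\theta_i^2=0$ and $\theta_j\theta_i=-q\theta_i\theta_j$ for $i<j$. Its basis of increasing monomials $\theta_I$ also has $n$ slots, with degrees $c_i\in\{0,1\}$. The substitution $\widehat X$ acts on it by $\theta_I\mapsto\sum_{I'}\qdet X_{I,I'}\,\theta_{I'}$.

Both $\cB_n$ and $\Lambda_n$ are module algebras for $U_q(\mathfrak{gl}_n)$. The generator $E_i$ replaces the index $i+1$ by $i$, the generator $F_i$ replaces $i$ by $i+1$, and $K_i=q^{c_i-c_{i+1}}$. The coproduct is
\begin{equation}\label{coproduct}
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad\Delta K_i=K_i\otimes K_i .
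\end{equation}
We use the following standard form of Schur--Weyl duality \cite{J,KS}. Let $\bra u,X_{ij}\ket$ be the coefficient of $w_j$ in $u\cdot w_i$. This extends to an injective algebra homomorphism $\cO_{n,n}\to U_q(\mathfrak{gl}_n)^*$. In particular
\begin{equation}\label{pairing}
\bra u,\xi(\widehat Xg)\ket=\xi(u\cdot g)
\end{equation}
for $g$ in either module and any linear form $\xi$.

Define maps that detach one strand from a slot:
\[
\partial^R=\{c\}(\pi_{c-1}\otimes1)\iota_c:S_c\to S_{c-1}\otimes V,\qquad
\partial^L=\{c\}(1\otimes\pi_{c-1})\iota_c:S_c\to V\otimes S_{c-1}.
\]
On $\cB_n$, the operator $F_i$ applies $\partial^R$ to slot $i$, multiplies the detached strand into slot $i+1$ from the left, and carries the factor $q^{c_{i+1}}$. Indeed, by (\ref{coproduct}) and (\ref{braided}), changing the $p$-th of the $c_i$ letters and moving it to the end costs $q^{c_{i+1}}q^{-2(c_i-p)}$.

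We add generators with index $0$, acting on slots $1$ and $2$ only.
\begin{itemize}
\item On $\Lambda_n$, $F_0$ fills both slots if both are empty, and $E_0$ empties both if both are full. Otherwise they give zero. We set $K_0=q^{1-c_1-c_2}$.
\item On $\cB_n$, $F_0g=q^{c_1+c_2}\delta g$ and $E_0=(1\otimes\cap\otimes1)(\partial^R\otimes\partial^L)$. We set $K_0=q^{-2-c_1-c_2}$.
\end{itemize}
In both cases $K_iE_jK_i^{-1}=q^{a_{ij}}E_j$ and $K_iF_jK_i^{-1}=q^{-a_{ij}}F_j$, where $(a_{ij})$ is the symmetric Cartan matrix of $\mathfrak{so}_{2n}$ with node $0$ joined to node $2$.

\begin{lemma}\label{lem_rel}
On $\Lambda_n$ and on $\cB_n$, for $0\le i,j<n$,
\begin{equation}\label{EF}
E_iF_j-F_jE_i=\delta_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}} .
\end{equation}
\end{lemma}

The proof is given in Appendix \ref{app}. Since $(a_{ij})$ is symmetric, (\ref{EF}) persists on tensor products when all generators act through (\ref{coproduct}). The Serre relations will not be needed.

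Put $F^{\bra m\ket}=q^{-\binom m2}F^m/[m]!$ and $E^{\bra m\ket}=q^{\binom m2}E^m/[m]!$. The $q$-binomial theorem gives
\begin{equation}\label{divided}
\Delta F^{\bra m\ket}=\sum_{a+b=m}F^{\bra a\ket}\otimes F^{\bra b\ket}K^{-a},\qquad
\Delta E^{\bra m\ket}=\sum_{a+b=m}K^bE^{\bra a\ket}\otimes E^{\bra b\ket}.
\end{equation}

\begin{lemma}\label{lem_move}
Consider a tensor product of copies of $\Lambda_n$ and $\cB_n$, and let $i\ge1$. On vectors of total degree $c$ in slot $i$ and $0$ in slot $i+1$, the operator $F_i^c/[c]!$ moves the contents of slot $i$ to slot $i+1$ in every factor, with coefficient $1$. The operator $E_i^c/[c]!$ moves them back.
\end{lemma}

\begin{proof}
On $\Lambda_n$ this is clear. On $\cB_n$ the coefficient is $\prod_{l=0}^{c-1}q^l\{c-l\}/[c]!=1$. Now take a product of two modules for which the claim holds, with degrees $a$ and $b$ in slot $i$. Only the term $(a,b)$ of (\ref{divided}) survives. Its coefficient is $q^{-\binom a2-\binom b2-ab}=q^{-\binom c2}$, as required. Finally, $E_i^cF_i^c=[c]!^2$ on vectors of weight $c$ killed by $E_i$.
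\end{proof}

\subsection{Inverting the Cup--Cap Series}

\begin{theorem}\label{thm_master}
For every $2r\times2s$ quantum matrix $X$,
\[
\cG_X(t)=\big(P_X(q^{-1}t)\,P_X(qt)\big)^{-1}.
\]
\end{theorem}

\begin{proof}
Work in $\Lambda_n\otimes\Lambda_n\otimes\cB_n$. Let $\Omega=1\otimes1\otimes1$, and let $\Omega^*$ be the projection onto degree zero. Every $E_i$ kills $\Omega$. Every $K_i$ fixes $\Omega$; for $K_0$ this is the equality $1+1-2=0$.

Let $\cN$ be the span of the vectors $F_{i_1}\cdots F_{i_l}\Omega$ with $l\ge1$. By (\ref{EF}), $E_i$ sends such a vector to a combination of words of length $l-1$, and to zero if $l=1$. So $\cN$ is stable under all the generators and under $U_q(\mathfrak{gl}_n)$. A word containing $F_0$ has positive degree, and a nonempty word without $F_0$ kills $\Omega$. Hence
\begin{equation}\label{null}
\Omega^*(\cN)=0 .
\end{equation}

We now build the cups. Fix $\mathbf m\in\mathbb N^r$. Apply $F_0^{\bra m_r\ket}$ to $\Omega$, and use Lemma \ref{lem_move} to carry slots $1,2$ to slots $2r-1,2r$. Then apply $F_0^{\bra m_{r-1}\ket}$, carry the result to slots $2r-3,2r-2$, and so on. On $\cB_n$ we have $F_0^{\bra c\ket}1=\delta^c/\{c\}!$. By (\ref{divided}),
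\[
F_0^{\bra m\ket}=\sum_{a+b+c=m}F_0^{\bra a\ket}\otimes F_0^{\bra b\ket}K_0^{-a}\otimes F_0^{\bra c\ket}K_0^{-a-b},
\]
and on empty slots the $K_0$'s contribute $q^{-a}q^{2(a+b)}$. The resulting vector is therefore
\[
C_{\mathbf m}=\sum_{\mathbf a+\mathbf b+\mathbf c=\mathbf m}q^{|\mathbf a|+2|\mathbf b|}\;\theta_{\mathbf a}\otimes\theta_{\mathbf b}\otimes\delta_{\mathbf c}.
\]
Here $\theta_{\mathbf a}=\theta_{\hat I}$ if $\mathbf a$ is the indicator vector of $I$, and $\theta_{\mathbf a}=0$ if some $a_j>1$. For $\mathbf m\ne0$ we have $C_{\mathbf m}\in\cN$.

The caps are built in the same way, by composing $\Omega^*$ on the right with the operators $E_0^{\bra m_j\ket}$ and the backward moves of Lemma \ref{lem_move}. On $S_c\otimes S_c$ we have $E_0^c=\{c\}!^2\cap_c$, so $E_0^{\bra c\ket}=\{c\}!\,\cap_c$. Moreover
\[
E_0^{\bra m\ket}=\sum_{a+b+c=m}K_0^{b+c}E_0^{\bra a\ket}\otimes K_0^cE_0^{\bra b\ket}\otimes E_0^{\bra c\ket},
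\]
and on empty slots the $K_0$'s contribute $q^{b+2c}$. We obtain the linear form
\[
D_{\mathbf m}=\sum_{\mathbf a+\mathbf b+\mathbf c=\mathbf m}q^{|\mathbf b|+2|\mathbf c|}\;\theta^*_{\mathbf a}\otimes\theta^*_{\mathbf b}\otimes\varepsilon_{\mathbf c}.
\]
It is $\Omega^*$ composed with a multiple of a word in the $E_i$, so it vanishes on $\cN$ by (\ref{null}).

Thus $D_{\mathbf m'}(u\,C_{\mathbf m})=0$ for all $u\in U_q(\mathfrak{gl}_n)$ and all $\mathbf m\neq0$. Sum this over $|\mathbf m|=|\mathbf m'|=M\ge1$, and write $P_a$ and $\cG_c$ for the coefficients of the series (\ref{GP}). The element $u$ preserves the degree in each of the three factors, so (\ref{pairing}) gives
\[
\Big\bra u,\sum_{a+b+c=M}q^{a+3b+2c}\,P_aP_b\,\cG_c\Big\ket=0 .
\]
By injectivity of the pairing, the sum vanishes in $\cO_{n,n}$. This says that
\[
P_X(qt)\,P_X(q^3t)\,\cG_X(q^2t)=1 .
\]
Replacing $t$ by $q^{-2}t$ proves the theorem.
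\end{proof}

\section{Exact Evaluations}\label{sec_exact}

We now encode a diagram of $\Gamma$ in one quantum matrix and apply Theorem \ref{thm_master}.

\subsection{The Loop Polynomial}

In a \emph{plat diagram} the vertices lie on a horizontal line and all half-edges leave upwards, in their given order. Above them is a braid, whose top ends are joined in adjacent pairs by caps. Every graph has such a diagram after subdividing edges. To get one, pull the vertices and local minima down, pull the local maxima up, and declare each minimum a bivalent vertex. As noted after (\ref{APsi}), subdivision loses no information. A component with no vertices is given a bivalent one.

To each crossing we attach a generic quantum matrix
\[
Y=\begin{pmatrix}\sa&\ssb\\ \ssc&\sd\end{pmatrix},
\]
commuting with the spinors and with the matrices at other crossings. Its rows correspond to the two lower arcs and its columns to the two upper arcs, from left to right.

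\begin{definition}
For a crossing $\sigma^{\pm1}$ define a linear functional on $\cO_{2,2}$ by
\begin{equation}\label{defE}
\cE_+(\sd^l\ssc^k\ssb^j\sa^i)=\delta_{i0}\delta_{l0}\,q^{-jk/2},\qquad
\cE_-(\sa^i\ssb^j\ssc^k\sd^l)=\delta_{i0}\delta_{l0}\,q^{jk/2}.
\end{equation}
Let $\cE$ be the tensor product of these functionals over all crossings. It acts as the identity on the spinors.
\end{definition}

\begin{lemma}\label{lem_cross}
The map $\cE_\pm\widehat Y$ sends $S_j\otimes S_k\subset\cB_2$ to $S_k\otimes S_j$ by the cabled crossing $\sigma^{\pm1}$.
\end{lemma}

\begin{proof}
Let $g\in S_j\otimes S_k$. Under $\widehat Y$, the coefficients of $\mu_{1^j2^k}(g)$ are words in $\sa,\ssb$ followed by words in $\ssc,\sd$. Each is a multiple of a monomial in the order defining $\cE_-$, and only $\ssb^j\ssc^k$ survives. The result is $q^{jk/2}\mu_{2^j1^k}(g)$. Sorting the word by (\ref{braided}) takes $jk$ factors $R^{-1}=q^{-1/2}\sigma^{-1}$, which gives $\mu_{1^k2^j}(\sigma^{-1}g)$.

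For $\cE_+$, first write $\mu_{1^j2^k}(g)=q^{jk/2}\mu_{2^k1^j}(\sigma g)$. The coefficients are now words in $\ssc,\sd$ followed by words in $\sa,\ssb$. Only $\ssc^k\ssb^j$ survives, and the result is $\mu_{1^k2^j}(\sigma g)$.
\end{proof}

\begin{definition}\label{def_P}
Cut the diagram into arcs at its vertices and crossings. A loop configuration is a set $L$ of arcs that uses $0$ or $2$ half-edges at each vertex, and equally many lower and upper arcs at each crossing. Its weight $A_L$ is the product of the following commuting factors.
\begin{itemize}
\item A vertex at which $L$ uses the half-edges $i<j$ contributes $[z_i|z_j\ket$.
\item A crossing contributes the minor of $Y$ selected by $L$. This is one of $1$, $\sa$, $\ssb$, $\ssc$, $\sd$ and $\sa\sd-q\ssb\ssc$.
\end{itemize}
With $|L|$ the number of vertices visited, the loop polynomial is $P(t)=\sum_Lt^{|L|}A_L$.
\end{definition}

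Every nonempty configuration visits a vertex. So $P(t)$ is $1$ plus terms of positive degree in the spinors, and it is invertible as a formal series in them.

\begin{theorem}\label{thm_main}
Let $\Gamma$ be any graph in $S^3$, of arbitrary valence, with a plat diagram. Then
\begin{equation}\label{main}
\cA_\Gamma(z)=\cE\left(\frac{1}{P(q^{-1})\,P(q)}\right).
\end{equation}
\end{theorem}

\begin{proof}
Let $Z$ be the block sum of the spinor matrices of the vertices. Number the crossings $1,\dots,m$ from the bottom, and let $B_k$ be the identity matrix with the matrix $Y$ of the $k$-th crossing inserted on its two strands. Then $X=ZB_1\cdots B_m$ is a quantum matrix with two rows for each vertex and two columns for each cap.

First we compute $\cE(\cG_X)$. By Lemma \ref{lem_vertex}, $\widehat Z\delta_{\mathbf a}$ is the sum of the tensors $\otimes_v\Psi_c(z)$ over all colourings of the half-edges with $J_v=a_v$. Different crossings involve different tensor factors of the coefficient algebra. So by Lemma \ref{lem_cross}, $\cE\widehat B_m\cdots\widehat B_1$ is the action of the cabled braid. The forms $\varepsilon_{\mathbf a'}$ close the caps. Each edge contains exactly one cap, which forces its two half-edges to have the same colour and contributes $\{c_e\}!$. Comparing with (\ref{APsi}) gives $\cE(\cG_X(1))=\cA_\Gamma(z)$.

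Next we compute $P_X$. The Cauchy--Binet formula expands $\qdet X_{\hat I,\hat I'}$ as a sum over a choice of strands at each level of the diagram. A minor of a block sum is the product of the minors of the blocks, and it vanishes unless each block has equally many rows and columns selected. The surviving choices are the loop configurations with vertex set $I$ and cap set $I'$, each with weight $A_L$. Hence $P_X=P$.

Now apply Theorem \ref{thm_master}. The power $t^M$ accompanies degree $2M$ in the spinors, so we may set $t=1$.
\end{proof}

The right side of (\ref{main}) involves no denominators. This gives the following extension to arbitrary valence of Costantino's integrality theorem \cite{Cos}.

\begin{corollary}
In the basis of ordered spinor monomials, $\cA_\Gamma$ has coefficients in $\mathbb Z[q^{\pm1/2}]$. In particular (\ref{main}) specializes to every nonzero complex $q^{1/2}$, including roots of unity.
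\end{corollary}

\begin{corollary}
At $q^{1/2}=1$, Theorem \ref{thm_main} is formula (\ref{classical}).
\end{corollary}

\begin{proof}
At this value $\sigma$ is the flip, $\Pi$ is the Haar average and $\cap(|z\ket\otimes|z'\ket)=[z'|z\ket$. So $A_\Gamma$ is the classical coherent amplitude, with each edge oriented from the right foot of its cap to the left foot. Every oriented abstract graph arises from some braid in this way.

The functional $\cE$ becomes the homomorphism $\sa=\sd=0$, $\ssb=\ssc=1$. Loops must then go straight through crossings, and a fully occupied crossing has weight $-1$. So $\cE(P(1))$ is a sum over disjoint unions of cycles of $\Gamma$. Distinct cycles cross an even number of times, so each cycle is weighted by $(-1)^\nu\prod[z_i|z_j\ket$, where $\nu$ is its number of self-crossings and $i<j$ at each vertex.

Traverse a cycle, and suppose that it passes $p$ caps and $p'$ vertices from right to left. Its rotation number is $p-p'$, so Whitney's formula gives $(-1)^\nu=-(-1)^{p+p'}$. The sign $(-1)^{p'}$ puts each bracket in the order of traversal, and $p$ counts the edges traversed along their orientation. This is the weight of a cycle in \cite[Theorem 6.1.9]{H}.
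\end{proof}

\subsection{Illustration}

Take two bivalent vertices, with brackets $x$ and $y$, and the braid on four strands with $m$ crossings $\sigma$ on the middle pair. This is the $(2,m)$ torus link. If $M=Y_1\cdots Y_m$ is the product of the crossing matrices, then
\[
P(t)=1+t\,(xM_{11}+yM_{22})+t^2xy\,\qdet M .
\]
Through (\ref{main}), this one quadratic polynomial generates the brackets of the link in all colours.

For the Hopf link, $m=2$, the coefficient of $xy$ in (\ref{main}) is
\[
\cE\Big([3](M_{11}M_{22}+M_{22}M_{11})-(q^2+q^{-2})\,\qdet M\Big).
\]
From (\ref{defE}) we have $\cE_+(\ssb\ssc)=q^{-1/2}$, $\cE_+(\sd\sa)=0$ and $\cE_+(\sa\sd)=q^{-1/2}(q-q^{-1})$. The coefficient is therefore
\[
[3](q+q^{-3})-(q^2+q^{-2})q^{-3}=[4],
\]
which is the Kauffman bracket of the Hopf link.

\section{Planar Graphs}\label{sec_planar}

A plat diagram usually has crossings even when the graph is planar. In this section we ask whether a planar graph has a formula without auxiliary variables. From now on $q$ is a positive real number different from $1$.

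Let $\Gamma$ be planar and trivalent. We regard colourings, paths and cycles as vectors in $\mathbb R^{E_\Gamma}$. Given a real bilinear form $B$ on this space, introduce monomials $x^c$, one for each admissible colouring, and set
\[
x^cx^{c'}=q^{B(c,c')}x^{c+c'},\qquad
\cF_\Gamma=\sum_c\frac{\prod_e[c_e]!}{\prod_\alpha[k_\alpha]!}\,\bra\Gamma,c\ket\,x^c .
\]
Multiplying the coefficients by $q^{Q(c)}$, where $Q$ is a polynomial of degree at most two with $Q(0)=0$, amounts to changing $B$ and rescaling the variables. In particular the series (\ref{trivalent}) is of this form. The question is whether some $B$ makes $\cF_\Gamma^{-1}$ a polynomial.

\subsection{The Racah Formula}

\begin{proposition}
For the tetrahedron there is a skew form $B$ such that
\[
\cF_\Gamma=\frac1{(1+q^{-1}U)(1+qU)},\qquad U=\sum_{\text{cycles }C}x^C .
\]
\end{proposition}

\begin{proof}
List the cycles as $C_1,\dots,C_7$, alternating between the four triangles and the three quadrilaterals. They span $\mathbb R^6$ with the single relation $\sum_i(-1)^iC_i=0$. This relation is in the kernel of $B(C_i,C_j)=\operatorname{sgn}(j-i)$, so $B$ is well defined. The $q$-multinomial theorem gives
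\[
\frac1{(1+q^{-1}U)(1+qU)}=\sum_N(-1)^N[N+1]\,U^N=\sum_{M_1,\dots,M_7}\frac{(-1)^N[N+1]!}{\prod_i[M_i]!}\;x^{\sum_iM_iC_i},
\]
where $N=\sum_iM_i$. The coefficient of $x^c$ is the quantum Racah sum for the tetrahedron \cite{KL}.
\end{proof}

\subsection{The Obstruction}

We call two cycles a \emph{theta pair} if their intersection is a single path with at least one edge.

\begin{lemma}\label{lem_pairs}
Suppose that $\cF_\Gamma^{-1}$ is a polynomial, and let $C,C'$ be cycles.
\begin{enumerate}
\item If $C,C'$ is a theta pair, then $B(C,C')=-B(C',C)=\pm1$.
\item If $C,C'$ are disjoint and $B(C,C')=-B(C',C)$, then $B(C,C')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Discarding all monomials that use a corner outside a given set is an algebra homomorphism. So the restriction of $\cF_\Gamma$ to any set of corners also has a polynomial inverse.

Put $\xi=-x^C$ and $\eta=-x^{C'}$. Restricting to $C$ gives $\sum_k[k+1]q^{-B(C,C)\binom k2}\xi^k$. If $B(C,C)\neq0$ this series is divergent or a nonconstant entire function, so it is not the reciprocal of a polynomial. Hence $B(C,C)=0$, and likewise $B(C',C')=0$.

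Now restrict to the corners of $C$ and $C'$, which leaves the colourings $kC+lC'$. Set $s=-B(C,C')$ and $u=B(C',C)-B(C,C')$. Then
\[
\eta\xi=q^u\xi\eta,\qquad x^{kC+lC'}=(-1)^{k+l}q^{skl}\xi^k\eta^l .
\]
The coefficient of this monomial in $\cF_\Gamma$ is $(-1)^{k+l}$ times $[k+l+1]\qbin{k+l}{k}$ for a theta pair, and $(-1)^{k+l}$ times $[k+1][l+1]$ for disjoint cycles. Write $\ell_a=1-q^a\xi$. Summing over $k$, the restricted series is $\sum_lG_l(\xi)\eta^l$, where
\[
G_l=\frac{[l+1]}{\prod_{i=0}^{l+1}\ell_{sl+l+1-2i}}\quad\text{(theta pair)},\qquad
G_l=\frac{[l+1]}{\ell_{sl-1}\ell_{sl+1}}\quad\text{(disjoint)}.
\]
Its inverse $\sum_lD_l(\xi)\eta^l$ has $D_0=\ell_{-1}\ell_1$ and
\begin{align*}
D_1&=-G_1\,\ell_{-1}\ell_1\ell_{u-1}\ell_{u+1},\\
D_2&=D_1(\xi)\,G_0(q^u\xi)\,D_1(q^u\xi)-G_2(\xi)\,D_0(\xi)\,D_0(q^{2u}\xi).
\end{align*}

For a theta pair, $D_1$ is a polynomial only if $\{s-2,s,s+2\}\subset\{\pm1,u\pm1\}$. This forces $\pm(u,s)$ to be $(2,1)$, $(4,1)$ or $(4,3)$. In the disjoint case $u=2s$, and $D_1$ is a polynomial only if $s=0$ or $\pm(u,s)=(4,2)$. By the symmetry $q\to q^{-1}$ it remains to exclude the three cases with $u=4$:
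\begin{align*}
\text{theta pair, }s=1:&\qquad D_2=[2]^2\frac{\ell_9}{\ell_3}-[3]\frac{\ell_7\ell_9}{\ell_3\ell_5},\\
\text{theta pair, }s=3:&\qquad D_2=[2]^2\frac{\ell_{-1}}{\ell_5}-[3]\frac{\ell_{-1}\ell_1}{\ell_3\ell_5},\\
\text{disjoint, }s=2:&\qquad D_2=[2]^2\ell_{-1}\ell_9-[3]\frac{\ell_{-1}\ell_1\ell_7\ell_9}{\ell_3\ell_5}.
\end{align*}
In each line the second term has a pole that the first does not, so $D_2$ is not a polynomial.
\end{proof}

\begin{theorem}\label{thm_nogo}
There is a finite subgraph $H$ of the honeycomb lattice with the following property. If a planar trivalent graph $\Gamma$ contains a subdivision of $H$, then $\cF_\Gamma^{-1}$ is not a polynomial, for any positive $q\neq1$ and any bilinear form $B$. In particular this holds for every planar trivalent graph of sufficiently large treewidth.
\end{theorem}

\begin{proof}
We show that the two conclusions of Lemma \ref{lem_pairs} are contradictory for the cycles of the honeycomb lattice. The argument uses finitely many cycles, and $H$ is their union. It applies unchanged when edges are replaced by paths. Write $B_+$ and $B_-$ for the symmetric and skew parts of $B$.

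For an edge $e$ let $\Theta_e$ be the union of the two hexagons containing it. This is a theta graph with middle arc $e$. If $C_1,C_2$ are the hexagons and $C_3$ is the outer cycle, then
\begin{equation}\label{edge}
2e=C_1+C_2-C_3 .
\end{equation}

First we show that $B_+(C,e)=0$ whenever the cycle $C$ is far from $e$. Choose interior vertices $a,b$ on the two outer arcs of $\Theta_e$. The lattice with $\Theta_e$ deleted is $2$-connected. So by Menger's theorem $a$ and $b$ are joined to $C$ by two disjoint paths, which meet $C\cup\Theta_e$ only at their ends. There are four paths from $a$ to $b$ inside $\Theta_e$. The sum of the two that use $e$, minus the sum of the other two, is $2e$. Close all four with the connecting paths and the same arc of $C$. This writes $2e=C_1'+C_2'-C_3'-C_4'$, where each $C_i'$ forms a theta pair with $C$. By part 1 of Lemma \ref{lem_pairs}, $B_+(C,e)=0$.

Next let $e,e'$ be distant edges, and let $C\subset\Theta_e$ and $C'\subset\Theta_{e'}$ be cycles. They are disjoint, and $B_+(C,C')=0$ by the previous step. Part 2 of the lemma gives $B_-(C,C')=0$. By (\ref{edge}),
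\begin{equation}\label{local}
B_-(e,e')=0\quad\text{whenever the distance from $e$ to $e'$ exceeds a fixed constant.}
\end{equation}

Finally, draw a large subdivided tetrahedron in the lattice. Take three zigzag paths $p_1,p_2,p_3$ leaving a vertex at angles of $120^\circ$, and stop them on the boundary of a large regular hexagonal patch around that vertex. They cut this boundary into arcs $r_1,r_2,r_3$, with $r_k$ opposite to $p_k$. If the patch is large enough, (\ref{local}) gives $B_-(p_k,r_k)=0$.

For $\{i,j,k\}=\{1,2,3\}$ the cycles $T_k=p_i+p_j+r_k$ and $Q_k=p_i+p_j+r_i+r_j$ form a theta pair. So $B_-(T_k,Q_k)=\pm1$, and the sum of these three numbers is odd. On the other hand,
\[
B_-(T_k,Q_k)=B_-(p_i+p_j,\,r_i+r_j-r_k)+B_-(r_k,\,r_i+r_j).
\]
When we sum over $k$, the last terms cancel by skewness, and so do the terms $B_-(p_i,r_j)$ with $i\ne j$. What remains is
\[
\sum_kB_-(T_k,Q_k)=2\sum_kB_-(p_k,r_k)=0,
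\]
a contradiction.

The last assertion follows from the theorem of Robertson and Seymour \cite{RS} that every graph of large enough treewidth contains a subdivision of any given planar graph of maximum degree three.
\end{proof}

Applied to (\ref{trivalent}), this shows that $\cA_\Gamma^{-1}$ is in general not a polynomial in the spinor brackets. Thus $\cE$ in (\ref{main}) cannot be replaced by a substitution of numbers for the crossing variables, even for planar graphs.

\section{Conclusion}

The loop formula for coherent spin networks survives the deformation to $\SU_q(2)$, for every valence and every knotting. The inverse square becomes a product of two shifted loop polynomials, at the cost of one auxiliary quantum matrix per crossing. For large planar graphs no formula with a polynomial denominator in $q$-commuting colour variables alone can exist. Some questions remain open.

\begin{itemize}
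\item The tetrahedron has a formula without auxiliary variables, and graphs of large treewidth do not. We do not know exactly which planar graphs have one.
\item The polynomial $P$ depends on the diagram, although $\cA_\Gamma$ does not. It would be useful to know how few auxiliary variables a given graph needs.
\item We have not included the holonomies of \cite{CM}. Their quantum counterpart would be a generating functional with values in the skein module of a handlebody.
\end{itemize}

\appendix
\section{Proof of Lemma \ref{lem_rel}}\label{app}

For $i,j\ge1$ the relations are those of $U_q(\mathfrak{gl}_n)$. If one index is $0$ and the other is at least $3$, the two operators act on different slots and commute.

On $\Lambda_n$, the commutator $[E_0,F_0]$ equals $1,0,-1$ when $c_1+c_2=0,1,2$, which is $[1-c_1-c_2]$. For $i=1,2$ the products $E_0F_i$, $F_iE_0$, $E_iF_0$ and $F_0E_i$ all vanish, because the first operator leaves a slot in a state that the second one kills.

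On $\cB_n$, (\ref{qcomm}) shows that $F_0g=q^{\deg g}g\,\delta$. For $i\ge1$ we have $E_i\delta=0$, so (\ref{coproduct}) gives $E_i(g\delta)=E_i(g)\delta$. Hence $[E_i,F_0]=0$.

The operator $E_0$ detaches the first strand of slot $2$, while $F_2$ detaches the last one. They commute because $(\partial^L\otimes1)\partial^R$ and $(1\otimes\partial^R)\partial^L$ both equal $\{c\}\{c-1\}(1\otimes\pi_{c-2}\otimes1)\iota_c$.

It remains to compute $[E_0,F_0]$ and $[E_0,F_1]$ on $\cB_2$. We have
\[
\iota_{a+b}(x^ay^b)=\frac{\{a\}!\{b\}!}{\{a+b\}!}\sum_{\mathbf A}q^{-\mathrm{inv}(\mathbf A)}|\mathbf A\ket,
\]
where $\mathbf A$ runs over words with $a$ zeros and $b$ ones. Therefore
\begin{align*}
\partial^R(x^ay^b)&=q^{-b}\{a\}\,x^{a-1}y^b\otimes|0\ket+\{b\}\,x^ay^{b-1}\otimes|1\ket,\\
\partial^L(x^ay^b)&=\{a\}\,|0\ket\otimes x^{a-1}y^b+q^{-a}\{b\}\,|1\ket\otimes x^ay^{b-1}.
\end{align*}
Write $|a,b,c,d\ket=x^ay^b\otimes x^cy^d$ and $m=a+b+c+d$. Then
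\begin{align*}
E_0|a,b,c,d\ket&=-q^{-1-b-c}\{a\}\{d\}\,|a-1,b,c,d-1\ket+\{b\}\{c\}\,|a,b-1,c-1,d\ket,\\
F_0|a,b,c,d\ket&=q^{m}\big(q^{-b-c}\,|a+1,b,c,d+1\ket-q\,|a,b+1,c+1,d\ket\big),\\
F_1|a,b,c,d\ket&=q^{c+d}\big(q^{-b}\{a\}\,|a-1,b,c+1,d\ket+q^{-c}\{b\}\,|a,b-1,c,d+1\ket\big).
\end{align*}

The products $E_0F_0$ and $F_0E_0$ have the same off-diagonal terms, namely
\[
q^{m-b-c}\{b\}\{c\}\,|a+1,b-1,c-1,d+1\ket+q^{m-2-b-c}\{a\}\{d\}\,|a-1,b+1,c+1,d-1\ket .
\]
For the diagonal terms use $\{a+1\}\{d+1\}-q^{-2}\{a\}\{d\}=\{a+d+1\}$, and the same identity for $b,c$. Their difference is
\[
-q^{m+1}\big(q^{-2(b+c+1)}\{a+d+1\}+\{b+c+1\}\big)=-q^{m+1}\{m+2\}=[-2-m],
\]
as required.

Finally, divide $E_0F_1|a,b,c,d\ket$ and $F_1E_0|a,b,c,d\ket$ by $q^{c+d}$. Both contain
\[
-q^{-2-2b-c}\{a\}\{a-1\}\{d\}\,|a-2,b,c+1,d-1\ket+q^{-c}\{b\}\{b-1\}\{c\}\,|a,b-2,c-1,d+1\ket .
\]
The only other term is $q^{-b}\{a\}\{b\}\,|a-1,b-1,c,d\ket$. It is multiplied by $\{c+1\}-q^{-2c}\{d+1\}$ in the first product and by $\{c\}-q^{-2c-2}\{d\}$ in the second. These are equal, since $\{c+1\}-\{c\}=q^{-2c}$ and $\{d+1\}-q^{-2}\{d\}=1$. \qed

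\end{document}
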